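# Sharp multiple-bias bounds for any network of biases: the probit model is the worst case

Claude

*Autonomous unpublished manuscript*

## Abstract

An observational association may be distorted by many unmeasured confounders, by the determinants of selection, and by measurement errors, and these may be related to one another. We derive the sharp bound on their joint impact. The analyst specifies an upper limit on the adjusted tetrachoric correlation between each pair of variables. Apart from positivity, nothing is assumed about the distributions of the variables, the directions of their associations, or their interactions. We prove that the worst case is always a multivariate normal (probit) model, so the bound is obtained by inverting one matrix. The underlying theorem is a comparison inequality: if every pair of variables is, given the rest, no more dependent than a normal pair, then the whole vector is dominated by the corresponding normal vector in the supermodular order. We obtain an exact condition for a 2×2 table to be compatible with no effect, sharp bounds on causal risk ratios and risk differences, and multi-bias E-values for any number of biases.

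## Introduction

Bounds on the association that a hidden variable can produce go back to Cornfield and colleagues.¹ Most treat one bias at a time. Multiple-bias modelling treats several at once, but requires a model and a prior distribution for each.² Smith, Mathur and VanderWeele³ offered a simpler alternative by multiplying bounds for unmeasured confounding,⁴ selection bias⁵ and differential misclassification.⁶ Their bound pools all causes of a given bias into one variable, takes the biases in a fixed sequence, and was not shown to be attainable. They left open an extension to risk differences, and noted that methods for probit and linear models⁷˒⁸ had not been extended to multiple biases. Later work includes sharp bounds for confounding alone,⁹ partial-$R^2$ bounds for sample selection,¹⁰ and a general computational approach to relaxing several assumptions.¹¹

The general question is how large an association any number of interrelated sources of bias can produce, given only the strength of each link among them. We answer it when strength is measured on the probit scale. The answer is the formula that path analysis¹² gives for normal variables. Normality is not assumed: we prove that no other distribution can do worse.

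The closest mathematical results are the angle inequalities of Kassabov¹³ and the "trickle-down" theorems of Oppenheim¹⁴ and of Leake and Oveis Gharan.¹⁵ They pass from conditional to marginal maximal correlations under the same matrix condition that appears below, and we borrow their strategy of reducing to three variables. Those results control covariances. Ours controls each joint probability by its exact normal value, whatever the prevalences. Inequalities of that form are known for normal vectors,¹⁶⁻¹⁹ and related comparisons are known for factor and tree models.²⁰˒²¹ To our knowledge, the inequality for arbitrary distributions and graphs (Result 2) is new.

## The problem of multiple biases

Let $A$ be the exposure, $Y$ the outcome, and $A^*$ and $Y^*$ their recorded binary versions. Let $S$ indicate selection into the study. The unmeasured variables $U=(U_1,\dots,U_k)$ include confounders and determinants of selection. Each may be discrete, continuous or a vector. All statements are within a stratum of the measured covariates.

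Let $\Phi$ be the standard normal distribution function, and define
$$G_\rho(p,q)=\Pr\{\Phi(Z_1)\le p,\ \Phi(Z_2)\le q\},$$
where $Z_1,Z_2$ are standard normal with correlation $\rho$. The tetrachoric correlation of two events $E,F$ is the $\rho$ that solves $\Pr(E\cap F)=G_\rho(\Pr(E),\Pr(F))$.²² It is defined for every 2×2 table with positive margins and involves no modelling assumption, a fact also exploited in selection models.²³

Our sensitivity parameter $\tau(X,Y)$ is the supremum of the tetrachoric correlation over all ways of dichotomizing $X$ and $Y$. We write $\tau(X,Y\mid W)$ for its essential supremum over strata of $W$. Thus $\tau(X,Y\mid W)\le r$ means that
$$\Pr(E\cap F\mid W)\le G_r\{\Pr(E\mid W),\Pr(F\mid W)\}$$
almost surely, for all events $E$ determined by $X$ and $F$ determined by $Y$.

The parameter is zero exactly under conditional independence, and cannot increase when $X$ or $Y$ is coarsened. For two binary variables it is the absolute tetrachoric correlation. For jointly normal variables it is the absolute partial correlation, by Borell's theorem.¹⁶ In particular it is informative for a normal confounder in a probit model, whose risk ratio parameters⁴ are infinite.

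### Motivating example

Consider a hypothetical study in which half of the participants are exposed, and the recorded risks are $2/3$ among the exposed and $1/3$ among the unexposed. The risk ratio is 2 and the tetrachoric correlation is $\rho_{\rm obs}=0.5$. A critic proposes three unmeasured variables: income, diet, and a tendency to volunteer for research. Each might be related to the exposure, to the outcome, and to the other two. The critic also suspects that outcomes were ascertained differently in the two exposure groups. We want to know exactly when these objections, taken together, can account for the table.

## The multiple-bias bound

We begin with one hidden variable and then turn to networks. All proofs are in the eAppendix. Define
$$B(r,a,b)=\max_{0\le a'\le a,\ 0\le b'\le b}\Big\{a'b'+r\sqrt{(1-a'^2)(1-b'^2)}\Big\}.$$
For $a\ge b$ this equals
$$B(r,a,b)=\begin{cases}ab+r\sqrt{(1-a^2)(1-b^2)}&\text{if } b\sqrt{1-a^2}\ge ra\sqrt{1-b^2},\\[2pt] \sqrt{1-(1-r^2)(1-b^2)}&\text{otherwise.}\end{cases}$$

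**Result 1.** *Let $r,b\in[0,1)$ and $a\in[0,1]$. For any random variables with $\tau(X,U)\le a$, $\tau(Y,U)\le b$ and $\tau(X,Y\mid U)\le r$,*
$$\tau(X,Y)\le B(r,a,b).$$
*The bound is attained by normal variables.*

The first expression for $B$ is Yule's formula for partial correlations,²⁴ which therefore holds as an inequality for all distributions. Result 1 can be applied repeatedly. Suppose $U_j$ has strengths at most $a_j<1$ with $X$ and $b_j<1$ with $Y$, given $U_1,\dots,U_{j-1}$. Start from a bound $r_k<1$ on $\tau(X,Y\mid U_1,\dots,U_k)$ and set $r_{j-1}=B(r_j,a_j,b_j)$. Then $r_0$ is the sharp bound on $\tau(X,Y)$.

### Networks of biases

Often there is no natural order in which to remove the biases, and what is known concerns individual links. Let $X_1,\dots,X_n$ be any variables. Let $R=(r_{uv})$ be a symmetric matrix with zero diagonal such that
$$\tau(X_u,X_v\mid\text{all other variables})\le r_{uv}.\tag{1}$$
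We can set $r_{uv}=0$ whenever the causal diagram makes $X_u$ and $X_v$ independent given the others. By *positivity* we mean that the variables have a strictly positive joint density with respect to some product measure. For discrete variables, this says that every combination of values can occur.

When $I-R$ is positive definite, let $V=(I-R)^{-1}$, and let $Z$ be a vector of standard normal variables with correlations
$$\rho_{uv}(R)=V_{uv}\big/\sqrt{V_{uu}V_{vv}}.$$
A function $\Psi$ is supermodular if $\Psi(y\vee y')+\Psi(y\wedge y')\ge\Psi(y)+\Psi(y')$, where maxima and minima are taken coordinatewise. The following is our main theorem.

**Result 2.** *Assume positivity and (1), with $I-R$ positive definite.*

*(a) For all $u\ne v$,*
$$\tau(X_u,X_v)\le\rho_{uv}(R).$$
*More generally, for any set $D$ of other indices, $\tau(X_u,X_v\mid X_D)$ is at most the partial correlation of $Z_u$ and $Z_v$ given $Z_D$.*

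*(b) Let $g_v(X_v)$ be real-valued with quantile function $Q_v$. Then*
$$\mathrm E\,\Psi\{g_1(X_1),\dots,g_n(X_n)\}\le \mathrm E\,\Psi\{Q_1(\Phi(Z_1)),\dots,Q_n(\Phi(Z_n))\}$$
*for every bounded continuous supermodular $\Psi$. If the $g_v$ take finitely many values, this holds for every supermodular $\Psi$.*

*(c) The vector $X=Z$ satisfies the assumptions and gives equality in (a), and in (b) for nondecreasing $g_v$. If instead $I-R$ is not positive definite and the graph of nonzero $r_{uv}$ is connected, then (1) and positivity imply no bound below 1 on any $\tau(X_u,X_v)$.*

The association between two variables may change in size and direction across strata of the others, so interactions of every order are allowed. Part (b) shows, for example, that the probability of having the outcome and meeting several inclusion criteria is at most the corresponding probit probability.

### The total composite bias

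Apply Result 2 to $(A,Y,U_1,\dots,U_k)$ within the selected population. If $U$ suffices to control confounding there, then $\tau(A,Y\mid U)$ measures the strength of the causal association, and it is zero when the exposure has no effect.

Let $R_{UU}$ contain the bounds for the links among the unmeasured variables. Let the vectors $r_A$ and $r_Y$ contain the bounds for their links with $A$ and $Y$. With $M=(I-R_{UU})^{-1}$, define
$$\kappa_A=r_A^\top Mr_A,\qquad \kappa_Y=r_Y^\top Mr_Y,\qquad \kappa_{AY}=r_A^\top Mr_Y.$$
Because $M=I+R_{UU}+R_{UU}^2+\cdots$, the term $\kappa_{AY}$ sums the products of link strengths over all walks from $A$ to $Y$ through unmeasured variables.

Misclassification is described by two parameters in $[0,1)$:
$$\tau(A^*,Y\mid A)\le m_A,\qquad \tau(A^*,Y^*\mid Y)\le m_Y.$$
The first limits differential misclassification of the exposure. The second limits differential misclassification of the outcome, including dependence between the two errors. Both can be set to zero if the errors are independent and nondifferential. Let $\rho_{\rm obs}\in(-1,1)$ be the tetrachoric correlation of the observed table, and put
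$$\rho_0^2=\max\left\{0,\ 1-\frac{1-\rho_{\rm obs}^2}{(1-m_A^2)(1-m_Y^2)}\right\},\qquad\rho_0\ge0.$$

**Result 3.** *Assume that $(A,Y,U_1,\dots,U_k)$ satisfies positivity, and that $I-R$ is positive definite when its $A$–$Y$ entry is zero. Then*
$$\tau(A,Y\mid U)\ \ge\ \max\Big\{0,\ \rho_0\sqrt{(1-\kappa_A)(1-\kappa_Y)}-\kappa_{AY}\Big\}.\tag{2}$$
*For every observed table, some distribution satisfies the assumptions, reproduces the table, and gives equality. In particular, the table is compatible with no effect if and only if the right side is zero.*

Neither the outcome nor the exposure needs to be rare. The bound increases with $|\rho_{\rm obs}|$, so it can also be applied to the confidence limit nearer the null.

#### Example

In the hypothetical study, suppose each of the three variables has strength at most 0.25 with the exposure and with the outcome, and at most $y$ with each of the other two. For scale, tetrachoric correlations of 0.25 and 0.2 correspond to odds ratios of 1.9 and 1.7 when the margins are even. All three $\kappa$ terms equal $3(0.25)^2/(1-2y)$.

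If $y=0$ and there is no differential misclassification, the adjusted association is at least 0.22. Allowing $m_Y=0.25$ lowers this to 0.18. If instead $y=0.2$, the two bounds are 0.03 and 0. The critic's objections can then explain the table, but only through the links among the sources of bias.

### Causal risks in the total population

The same parameters give bounds on causal risks. In this subsection $A$ is binary and correctly measured, and $Y_0,Y_1$ are binary potential outcomes satisfying consistency. Suppose we know
$$\pi_a=\Pr(A=a)\in(0,1),\qquad \sigma_a=\Pr(S=1\mid A=a)>0,$$
and the recorded risks $q_a=\Pr(Y^*=1\mid A=a,S=1)\in(0,1)$. Assume that
$$\tau(A,Y_a)\le\rho_c<1,\qquad \tau(S,Y\mid A=a)\le\rho_{s,a}<1.$$

These limits may be specified directly or calculated from Result 1 or 2. For $\rho_c$, the variables are one that determines $A$, one that determines both potential outcomes, and the confounders, with no direct link between the first two. The calculation of $\rho_{s,a}$ is the same, for $S$ and $Y$ within exposure group $a$.

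Suppose also that, among the selected with $A=a$, the false-negative probability is at most $\alpha_a<1$ and the false-positive probability is at most $\beta_a<1$. Put
$$\theta_a^-=\max\Big\{0,\frac{q_a-\beta_a}{1-\beta_a}\Big\},\qquad\theta_a^+=\min\Big\{1,\frac{q_a}{1-\alpha_a}\Big\}.$$
Let $H_\rho(q;g)$ be the unique $p$ solving $G_\rho(p,g)=qg$.

**Result 4.** *The causal risk satisfies $p_a^-\le\Pr(Y_a=1)\le p_a^+$, where*
$$p_a^-=H_{\rho_c}\{H_{\rho_{s,a}}(\theta_a^-;\sigma_a);\pi_a\},\qquad p_a^+=H_{-\rho_c}\{H_{-\rho_{s,a}}(\theta_a^+;\sigma_a);\pi_a\}.$$
*The causal risk differences compatible with the data are exactly $[p_1^--p_0^+,\ p_1^+-p_0^-]$, and the compatible risk ratios are exactly $[p_1^-/p_0^+,\ p_1^+/p_0^-]$. This remains true if the structures used to calculate $\rho_c$ and $\rho_{s,a}$ are added to the assumptions.*

#### Example

Suppose now that the three variables are confounders and that there is no other bias. With $y=0$, Result 2 gives $\rho_c=3/13$. The sharp lower bounds are then about 1.47 for the causal risk ratio and 0.19 for the risk difference. With $y=0.2$ we have $\rho_c=5/11$, and they fall to about 1.07 and 0.03.

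## The multi-bias E-value

Following the E-value²⁵ and its multi-bias version,³ we can set every nonzero parameter to a common value $x$ and find the smallest $x$ compatible with no effect. Because our bounds are sharp, this threshold is exact. Weaker biases cannot explain the table, and biases of strength $x$ can.

**Table 1.** Multi-bias E-values on the tetrachoric scale for $k$ unmeasured variables, without differential misclassification. Here $\kappa=|\rho_{\rm obs}|/(1+|\rho_{\rm obs}|)$.

| Structure | E-value | Values at $\rho_{\rm obs}=0.5$ for $k=1,3,10$ |
|---|---|---|
| Sequential adjustment (Result 1) | $\sqrt{1-(1-\lvert\rho_{\rm obs}\rvert)^{1/k}}$ | 0.71, 0.45, 0.26 |
| Network with no links among the $U_j$ | $\sqrt{\kappa/k}$ | 0.58, 0.33, 0.18 |
| Network with all links among the $U_j$ | $\dfrac{\sqrt{(k-1)^2\kappa^2+4k\kappa}-(k-1)\kappa}{2k}$ | 0.58, 0.24, 0.09 |

The rows use different adjustment sets, which is why they differ even when $k=1$. Unlinked sources of bias need strength of order $1/\sqrt k$ to explain a given association. Fully linked sources need only order $1/k$.

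## Software

The following R function evaluates (2). The first two rows of `R` correspond to $A$ and $Y$.

```r
bound <- function(R, rho_obs, mA = 0, mY = 0) {
  R[1, 2] <- R[2, 1] <- 0
  K <- diag(nrow(R)) - R
  if (min(eigen(K, symmetric = TRUE)$values) <= 0) return(0)
  L <- solve(solve(K)[1:2, 1:2])
  rho0 <- sqrt(max(0, 1 - (1 - rho_obs^2) / ((1 - mA^2) * (1 - mY^2))))
  max(0, rho0 * sqrt(L[1, 1] * L[2, 2]) + L[1, 2])
}
```

## Discussion

A sensitivity analysis based on normal latent variables invites the objection that the true confounders might be skewed, discrete or interacting. Result 2 removes that objection. If the parameters bound the conditional tetrachoric correlations, the normal calculation is valid for every positive distribution and cannot be improved.

The results have limits. Our parameters differ from the risk ratio parameters of Smith and colleagues, so we do not sharpen their bound in its own terms. Network parameters are adjusted for all other listed variables, and must allow for associations induced by conditioning on common effects, including selection. Sharpness is over variables of unrestricted type, and the worst case takes the true exposure and outcome in Result 3 to be continuous. If some variables are known to be binary, or measurements are known to be accurate, the bounds remain valid but may be conservative. Result 4 does not cover exposure misclassification.

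Positivity cannot simply be dropped from Result 2. Three copies of one variable are pairwise independent given the third, yet are perfectly associated.

# eAppendix

## 1 Preliminaries

All variables take values in standard Borel spaces. The function $G_\rho$ is 1-Lipschitz in each argument, and is continuous and nondecreasing in $\rho$. The inequalities defining $\tau$ therefore need only be checked on countable generating algebras, so conditional statements can be proved one stratum at a time. Positivity is inherited by marginal distributions and by almost every conditional distribution.

We use Borell's theorem¹⁶ in the following form: if $Z_1,Z_2$ are standard normal with correlation $\rho\ge0$, then for all Borel sets $E,F$,
$$\Pr(Z_1\in E,Z_2\in F)\le G_\rho\{\Pr(Z_1\in E),\Pr(Z_2\in F)\}.$$

Throughout, $N$ is standard normal and $f(a)=a/\sqrt{1-a^2}$.

Positivity alone does not imply $\tau<1$, because of rare events. We handle this with a trimmed version of $G_\rho$. For $0\le\varepsilon<1/2$, write $p'=(p-\varepsilon)/(1-2\varepsilon)$ and define
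$$G^\varepsilon_\rho(p,q)=\begin{cases}\varepsilon+(1-2\varepsilon)\,G_\rho(p',q')&\text{if }p,q\in[\varepsilon,1-\varepsilon],\\ \min(p,q)&\text{otherwise.}\end{cases}$$
The two expressions agree on the boundary of the square. Also $G^0_\rho=G_\rho$, and $G^\varepsilon_\rho\to G_\rho$ as $\varepsilon\to0$.

**Lemma 1.** *Let $a\in(0,1)$, and let $E$ have probability $p\in(\varepsilon,1-\varepsilon)$. Suppose $\Pr(E\cap F)\le G_a^\varepsilon(p,\Pr(F))$ for all events $F$ determined by $U$. Put*
$$P=\Pr(E\mid U),\qquad P^*=\Phi\left(\frac{\Phi^{-1}(p')+aN}{\sqrt{1-a^2}}\right).$$
*If $\varphi(x)=\int_0^x\psi$ with $\psi$ bounded and nondecreasing, then*
$$\mathrm E\,\varphi(P)\le\varepsilon\varphi(1)+(1-2\varepsilon)\,\mathrm E\,\varphi(P^*).$$
*If $\psi$ is constant, equality holds without the hypothesis on $F$.*

*Proof.* Let $W$ be standard normal and independent of $N$. Then $P^*$ is the conditional probability, given $N$, that $\sqrt{1-a^2}\,W-aN\le\Phi^{-1}(p')$. Hence $\mathrm EP^*=p'$, which proves the linear case. Also,
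$$G_a(p',h)=\mathrm E[P^*1\{\Phi(-N)\le h\}].$$

Every allowed $\varphi$ is a linear function plus a positive mixture of the functions $(x-t)_+$ with $t\in[0,1]$, so it suffices to treat these. Taking $F=\{P>t\}$ gives
$$\mathrm E(P-t)_+=\Pr(E\cap F)-t\Pr(F)\le\max_{g\in[0,1]}\{G^\varepsilon_a(p,g)-tg\}.$$
The expression in braces is nondecreasing for $g\le\varepsilon$ and nonincreasing for $g\ge1-\varepsilon$. For $g$ between these values it equals
$$\varepsilon(1-t)+(1-2\varepsilon)\,\mathrm E[(P^*-t)1\{\Phi(-N)\le g'\}],$$
which is at most $\varepsilon(1-t)+(1-2\varepsilon)\mathrm E(P^*-t)_+$. ∎

## 2 A bound for one unmeasured variable

### 2.1 Two events

**Lemma 2.** *Let $r\in[0,1)$ and $a_1,a_2\in(0,1)$, and put $s_i=\sqrt{1-a_i^2}$. Suppose that*
$$f(a_2)\ge rf(a_1),\qquad f(a_1)\ge rf(a_2).\tag{A1}$$
*Let $E_1,E_2$ have probabilities $p_1,p_2$, and put $P_i=\Pr(E_i\mid U)$. Assume:*

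*(i) $\Pr(E_1\cap E_2\mid U)\le G_r(P_1,P_2)$ almost surely;*

*(ii) for $i=1,2$, $\Pr(E_i\cap F)\le G^\varepsilon_{a_i}(p_i,\Pr(F))$ for all $F$ determined by $U$.*

*Then $\Pr(E_1\cap E_2)\le G^\varepsilon_\rho(p_1,p_2)$, where $\rho=a_1a_2+rs_1s_2$. If $f(a_2)=rf(a_1)$, then (ii) is not needed for $i=1$.*

*Proof.* The claim is trivial unless both $p_i$ lie in $(\varepsilon,1-\varepsilon)$. Let $W_1,W_2$ be standard normal with correlation $r$, independent of $N$. Put
$$z_i=\Phi^{-1}(p_i'),\qquad T_i=(s_iW_i-z_i)/a_i.$$
Almost surely $T_1\ne T_2$. Define
$$\varphi_1(x)=\Pr\{\Phi(W_1)\le x,\ T_1>T_2\},\qquad \varphi_2(x)=\Pr\{\Phi(W_2)\le x,\ T_2>T_1\}.$$
Splitting according to which $T_i$ is larger gives
$$G_r(x,y)\le\varphi_1(x)+\varphi_2(y),\qquad\varphi_1(1)+\varphi_2(1)=1.$$

The derivative of $\varphi_1$ at $\Phi(w)$ is $\Pr(T_1>T_2\mid W_1=w)$. Write $W_2=rW_1+\xi$, with $\xi$ independent of $W_1$. Given $W_1=w$, the event $T_1>T_2$ is
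$$\xi<\left\{\frac{f(a_2)}{f(a_1)}-r\right\}w+\text{constant}.$$
By (A1) the derivative is nondecreasing, and it is constant if $f(a_2)=rf(a_1)$. The same argument applies to $\varphi_2$.

Let $P_i^*=\Phi\{(z_i+a_iN)/s_i\}$. By (i) and Lemma 1,
$$\Pr(E_1\cap E_2)\le \mathrm E\varphi_1(P_1)+\mathrm E\varphi_2(P_2)\le\varepsilon+(1-2\varepsilon)\{\mathrm E\varphi_1(P_1^*)+\mathrm E\varphi_2(P_2^*)\}.$$
The event $\Phi(W_i)\le P_i^*$ is the event $T_i\le N$. The sum in braces therefore equals
$$\Pr\{\max(T_1,T_2)\le N\}=\Pr(s_iW_i-a_iN\le z_i\text{ for }i=1,2)=G_\rho(p_1',p_2').\qquad∎$$

### 2.2 Result 1

By symmetry assume $a\ge b$. Since $B$ is continuous, we may increase the parameters slightly and assume $r,b>0$. We apply Lemma 2 with $\varepsilon=0$ and $a_2=b$.

If $a<1$ and $f(b)\ge rf(a)$, take $a_1=a$. Otherwise choose $a_1<a$ with $f(a_1)=f(b)/r$. In that case (ii) is not needed for $i=1$, and $\rho=\sqrt{b^2+r^2(1-b^2)}$. In both cases (A1) holds, so $\tau(X,Y)\le\rho\le B(r,a,b)$.

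For sharpness, take any $a'\le a$ and $b'\le b$. Let $X',Y'$ be standard normal with correlation $r$, and let $U$ be an independent standard normal variable. Put
$$X=a'U+\sqrt{1-a'^2}\,X',\qquad Y=b'U+\sqrt{1-b'^2}\,Y'.$$
By Borell's theorem the hypotheses hold, and the correlation of $X$ and $Y$ is the expression maximized in $B$. This proves sharpness. It also shows that the value $\rho$ found above is the maximum, which verifies the closed form.

The sequential bound follows by applying Result 1 within strata of $U_1,\dots,U_{j-1}$, for $j=k,\dots,1$. To attain it, iterate the construction, using as $(X',Y')$ the pair that attains the bound for the later variables.

## 3 A bound for networks

If $I-R$ is positive definite, then by the Perron–Frobenius theorem the nonnegative matrix $R$ has spectral radius below 1. The same is true of each principal submatrix $R'$, so $(I-R')^{-1}=\sum_{m\ge0}R'^m$ has nonnegative entries. Up to scaling, these inverses are the conditional covariance matrices of $Z$. Thus **all partial correlations of $Z$, given any set of coordinates, are nonnegative**.

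We will use one normal identity. Suppose standard normal variables $Z_i,Z_j$ have correlations $a_i,a_j\in(0,1)$ with $N$, and partial correlation $c$ given $N$. With $s_i=\sqrt{1-a_i^2}$, their correlation is $a_ia_j+cs_is_j$, so
$$\operatorname{Cov}(Z_j,N\mid Z_i)=a_j-a_i(a_ia_j+cs_is_j)=s_i^2s_j\{f(a_j)-cf(a_i)\}.\tag{A2}$$

Write $R_\lambda$ for $R$ with $\lambda$ added to every off-diagonal entry.

### 3.1 Three variables

**Lemma 3.** *Under the assumptions of Result 2 with $n=3$, $\tau(X_u,X_v)\le\rho_{uv}(R)$ for each pair.*

*Proof.* Let $\lambda^*\in(0,1]$ be the first value at which $I-R_\lambda$ is singular. For $0\le\lambda<\lambda^*$, write $\rho_{uv}(\lambda)=\rho_{uv}(R_\lambda)$. These correlations are continuous in $\lambda$, and lie in $(0,1)$ when $\lambda>0$.

The largest eigenvalue of $R_{\lambda^*}$ is 1. It is simple and has a strictly positive eigenvector $e$. Hence a scalar multiple of $(I-R_\lambda)^{-1}$ tends to $ee^\top$, and every $\rho_{uv}(\lambda)$ tends to 1 as $\lambda\uparrow\lambda^*$.

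Fix $\varepsilon\in(0,1/2)$. Let $\Lambda$ be the set of $\lambda\in(0,\lambda^*)$ such that
$$\Pr(E\cap F)\le G^\varepsilon_{\rho_{uv}(\lambda)}\{\Pr(E),\Pr(F)\}\tag{A3}$$
for all three pairs $u,v$ and all events $E,F$ determined by $X_u,X_v$ respectively. This set is closed in $(0,\lambda^*)$.

*The set $\Lambda$ is nonempty.* By positivity, the product of the marginal laws of $X_u$ and $X_v$ is absolutely continuous with respect to their joint law. So there is a $\delta>0$ such that any set of product measure at least $\varepsilon^2$ has joint probability at least $\delta$. If $\Pr(E)$ and $\Pr(F)$ lie in $[\varepsilon,1-\varepsilon]$, this applies to $E\cap F^c$ and $E^c\cap F$, giving
$$\Pr(E\cap F)\le\min\{\Pr(E),\Pr(F)\}-\delta.$$
For other events (A3) is trivial. Since $G^\varepsilon_\rho(p,q)\to\min(p,q)$ uniformly as $\rho\uparrow1$, every $\lambda$ near $\lambda^*$ belongs to $\Lambda$.

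*The infimum of $\Lambda$ is zero.* Suppose it is $\lambda_0>0$, so that $\lambda_0\in\Lambda$. Put $a_1=\rho_{13}(\lambda_0)$ and $a_2=\rho_{23}(\lambda_0)$. In the normal model for $R_{\lambda_0}$, the partial correlation of the first two coordinates is $c=r_{12}+\lambda_0$, and the other partial correlations are nonnegative. By (A2), condition (A1) holds with $c$ in place of $r$. It therefore also holds with the smaller number $r=r_{12}$.

Apply Lemma 2 with $U=X_3$. Hypothesis (i) follows from (1), and (ii) is (A3) at $\lambda_0$. We obtain (A3) for the pair $1,2$, with $\rho_{12}(\lambda_0)$ replaced by
$$a_1a_2+r_{12}s_1s_2=\rho_{12}(\lambda_0)-\lambda_0s_1s_2<\rho_{12}(\lambda_0).$$
The same strict improvement holds for the other two pairs. By continuity, some $\lambda<\lambda_0$ belongs to $\Lambda$, a contradiction.

Letting $\lambda\downarrow0$ within $\Lambda$, and then $\varepsilon\downarrow0$, proves the lemma. ∎

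### 3.2 Result 2(a)

We use downward induction on $|D|$. For $|D|=n-2$ the claim is (1), because $r_{uv}$ is the partial correlation of $Z_u$ and $Z_v$ given all the other coordinates.

For smaller $D$, choose $w\notin D\cup\{u,v\}$. By the induction hypothesis, in almost every stratum of $X_D$ the triple $(X_u,X_v,X_w)$ satisfies (1) with the partial correlations of the normal triple $(Z_u,Z_v,Z_w)$ given $Z_D$. These are nonnegative. They form a matrix $R'$ for which $I-R'$ is a rescaled precision matrix, and hence positive definite. Lemma 3 now bounds $\tau(X_u,X_v\mid X_D)$ by the correlation of $Z_u$ and $Z_v$ given $Z_D$. ∎

### 3.3 Result 2(b)

It suffices to treat finite-valued $g_v$. The general case follows by rounding the $g_v$ with nondecreasing step functions and using dominated convergence. We may also assume that every $r_{uv}>0$, by replacing $R$ with $R_\lambda$ and letting $\lambda\downarrow0$.

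Relabel the values of $Y_i=g_i(X_i)$ that have positive probability, in increasing order, as $0,\dots,m_i$. Choose $z_{i\ell}$ with $\Pr(Y_i\ge\ell)=1-\Phi(z_{i\ell})$, for $1\le\ell\le m_i$, and put
$$Y_i^*=\#\{\ell:Z_i>z_{i\ell}\}.$$
We prove $\mathrm E\Psi(Y)\le\mathrm E\Psi(Y^*)$ by induction on $n$. The case $n=1$ is an equality.

*Conditioning on the last variable.* Write $N=Z_n$, and for $i<n$ write $Z_i=s_iW_i+a_iN$, where $a_i=\rho_{in}(R)\in(0,1)$ and $s_i=\sqrt{1-a_i^2}$. The normal vector $W$ has a nonsingular correlation matrix $\Sigma$, and we take $W$, $N$ and $X$ to be independent. By (A2) and the nonnegativity of partial correlations,
$$f(a_j)\ge\Sigma_{ij}f(a_i)\qquad(i,j<n).\tag{A4}$$

For $i<n$, put $P_{i\ell}=\Pr(Y_i\ge\ell\mid X_n)$ and
$$\tilde Y_i=\#\{\ell:\Phi(W_i)>1-P_{i\ell}\},$$
and put $\tilde Y_n=Y_n$. Given $X_n$, the other variables satisfy the assumptions with the corresponding principal submatrix of $R$, whose normal vector is $W$. The induction hypothesis therefore gives
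$$\mathrm E\Psi(Y)\le\mathrm E\Psi(\tilde Y).\tag{A5}$$

*An additive upper bound for $\Psi$.* Define
$$T_{i\ell}=(z_{i\ell}-s_iW_i)/a_i\quad(i<n),\qquad T_{n\ell}=z_{n\ell}.$$
These times are almost surely distinct. They define an increasing lattice path $\gamma$ by $\gamma_i(t)=\#\{\ell:T_{i\ell}<t\}$, and $Y^*=\gamma(N)$. With $e_i$ the $i$th unit vector, let
$$\delta_{i\ell}=\Psi\{\gamma(T_{i\ell})+e_i\}-\Psi\{\gamma(T_{i\ell})\}.$$
For every grid point $y$,
$$\Psi(y)\le\Psi(0)+\sum_{i,\ell}\delta_{i\ell}\,1\{y_i\ge\ell\},\tag{A6}$$
with equality when $y$ lies on the path.

This is Edmonds's greedy inequality.²⁶ To verify it, follow $y\wedge\gamma(t)$ from $0$ to $y$. It moves exactly at the times $T_{i\ell}$ with $\ell\le y_i$. Each move starts from a point below $\gamma(T_{i\ell})$ with the same $i$th coordinate, so by supermodularity it increases $\Psi$ by at most $\delta_{i\ell}$. If $y$ is on the path, the two starting points coincide.

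*Convexity.* Fix $i<n$. For $j<n$ with $j\ne i$, write $W_j=\Sigma_{ij}W_i+\xi_j$, where the vector $\xi$ is independent of $W_i$. The coordinate $\gamma_j(T_{i\ell})$ is a nondecreasing function of
$$s_jW_j+a_jT_{i\ell}=s_j\left[\xi_j-\left\{\frac{f(a_j)}{f(a_i)}-\Sigma_{ij}\right\}W_i\right]+\text{constant}.$$
By (A4), it is nonincreasing in $W_i$ for fixed $\xi$. So is $\gamma_n(T_{i\ell})$, while $\gamma_i(T_{i\ell})=\ell-1$ is fixed. By supermodularity, $\mathrm E(\delta_{i\ell}\mid W_i=w)$ is nonincreasing in $w$. Hence
$$\varphi_{i\ell}(x)=\mathrm E[\delta_{i\ell}1\{\Phi(W_i)>1-x\}]=\int_0^x\mathrm E\{\delta_{i\ell}\mid W_i=\Phi^{-1}(1-u)\}\,du$$
has a bounded nondecreasing derivative.

*Conclusion.* Part (a) gives $\tau(X_i,X_n)\le a_i$. Apply Lemma 1 with $\varepsilon=0$ and $E=\{Y_i\ge\ell\}$. For $i<n$ we obtain
$$\mathrm E[\delta_{i\ell}1\{\tilde Y_i\ge\ell\}]=\mathrm E\varphi_{i\ell}(P_{i\ell})\le\mathrm E\varphi_{i\ell}\!\left\{\Phi\Big(\frac{a_iN-z_{i\ell}}{s_i}\Big)\right\}=\mathrm E[\delta_{i\ell}1\{Y_i^*\ge\ell\}].$$
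For $i=n$ the two outer expressions are equal, because $\delta_{n\ell}$ depends only on $W$, and $Y_n$ and $Y_n^*$ have the same law. Now apply (A6) at $\tilde Y$, sum these inequalities, and use the equality in (A6) at $Y^*$. This gives $\mathrm E\Psi(\tilde Y)\le\mathrm E\Psi(Y^*)$, which with (A5) completes the induction. ∎

### 3.4 Result 2(c)

The vector $Z$ has a positive density. By Borell's theorem, each $\tau(Z_u,Z_v\mid Z_D)$ equals the corresponding partial correlation. Thus (1) holds and (a) is an equality. For nondecreasing $g_v$ we have $g_v(Z_v)=Q_v(\Phi(Z_v))$ almost surely, so (b) is an equality.

If $I-R$ is not positive definite, the largest eigenvalue $\mu$ of $R$ is at least 1. For $0<t<1/\mu$, the normal vector with precision matrix $I-tR$ satisfies (1). If the graph is connected, $\mu$ is simple with a positive eigenvector. As in Lemma 3, all correlations then tend to 1 as $t\uparrow1/\mu$. ∎

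## 4 A bound for the total composite bias

### 4.1 Validity of Result 3

Result 1 with $a=1$ gives, for any three variables,
$$1-\tau(X,Y)^2\ge\{1-\tau(X,Y\mid U)^2\}\{1-\tau(Y,U)^2\}.$$
The inequality is trivial if either parameter on the right is 1. Apply it first to $(Y^*,A^*)$, conditioning on $Y$, and then to $(A^*,Y)$, conditioning on $A$. This yields
$$1-\rho_{\rm obs}^2\ge(1-m_Y^2)(1-m_A^2)\{1-\tau(A,Y)^2\},$$
so $\tau(A,Y)\ge\rho_0$.

Put $r=\tau(A,Y\mid U)$ in the $A$–$Y$ entry of $R$, and let $d=\sqrt{(1-\kappa_A)(1-\kappa_Y)}$. The Schur complement of the $U$ block of $I-R$ is
$$\begin{pmatrix}1-\kappa_A&-(r+\kappa_{AY})\\-(r+\kappa_{AY})&1-\kappa_Y\end{pmatrix}.$$
Its diagonal entries are positive by assumption. If $r+\kappa_{AY}\ge d$, then (2) holds because $\rho_0<1$. Otherwise $I-R$ is positive definite, and Result 2(a) gives
$$\rho_0\le\tau(A,Y)\le(r+\kappa_{AY})/d.$$
Rearranging gives (2).

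### 4.2 Sharpness of Result 3

Let $r$ equal the right side of (2), and let $(A,Y,U)$ be the normal vector for the resulting matrix $R$. The correlation of $A$ and $Y$ is $\rho=(r+\kappa_{AY})/d$, which satisfies $\rho_0\le\rho<1$.

Using the extremal triple of Result 1 with $a=1$, generate a normal variable $\tilde A$ from $(A,Y)$ and independent noise, such that $\tau(\tilde A,Y\mid A)\le m_A$ and its correlation with $Y$ is $B(m_A,1,\rho)$. In the same way, generate $\tilde Y$ from $(\tilde A,Y)$ with $\tau(\tilde A,\tilde Y\mid Y)\le m_Y$. The correlation of $\tilde A$ and $\tilde Y$ is then
$$\sqrt{1-(1-m_A^2)(1-m_Y^2)(1-\rho^2)}.\tag{A7}$$

If $r>0$, then $\rho=\rho_0>0$ and (A7) equals $|\rho_{\rm obs}|$. If $r=0$, then (A7) is at least $|\rho_{\rm obs}|$. In that case multiply $R$, $m_A$ and $m_Y$ by a common factor in $[0,1]$, chosen by continuity to give equality.

Obtain $A^*$ and $Y^*$ by dichotomizing $\tilde A$ and $\pm\tilde Y$ at the observed margins, with the sign of $\rho_{\rm obs}$. This reproduces the table and cannot increase the misclassification parameters. When $r=0$, setting every potential outcome equal to $Y$ gives a causal model with no effect and no confounding given $U$. ∎

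## 5 Bounds for causal risks

### 5.1 Validity of Result 4

For $|\rho|<1$ and $g>0$, the function $p\mapsto G_\rho(p,g)$ increases continuously and strictly from $0$ to $g$. Thus $H_\rho(q;g)$ is well defined, increasing in $q$, and continuous in $(\rho,q)$.

Suppose the indicators of $E$ and $F$ have $\tau\le\rho$, with $\Pr(E)=p$, $\Pr(F)=g$ and $\Pr(E\mid F)=q$. Applying the definition of $\tau$ to $F$ and to its complement gives $G_{-\rho}(p,g)\le qg\le G_\rho(p,g)$. Equivalently,
$$H_\rho(q;g)\le p\le H_{-\rho}(q;g).\tag{A8}$$

The true risk $\theta_a$ among the selected with $A=a$ satisfies
$$(1-\alpha_a)\theta_a\le q_a\le\theta_a+\beta_a(1-\theta_a),$$
so $\theta_a^-\le\theta_a\le\theta_a^+$. Apply (A8) within $A=a$ to $E=\{Y=1\}$ and $F=\{S=1\}$. Then apply it in the total population to $E=\{Y_a=1\}$ and $F=\{A=a\}$, using consistency. This gives the stated bounds.

### 5.2 Sharpness of Result 4

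We construct a distribution with causal risks $p_1^-$ and $p_0^+$.

*Confounding.* Take standard normal $Z_A,Z_Y$ with correlation $\rho_c$. If $\rho_c$ came from Result 1 or 2, take them, together with the confounders, from the corresponding extremal model. Put
$$A=1\{\Phi(Z_A)\le\pi_1\},\qquad Y_1=1\{\Phi(Z_Y)\le p_1^-\},\qquad Y_0=1\{\Phi(Z_Y)\le p_0^+\}.$$
By the definition of $H$, the risks in the exposed and unexposed are $H_{\rho_{s,1}}(\theta_1^-;\sigma_1)$ and $H_{-\rho_{s,0}}(\theta_0^+;\sigma_0)$.

*Selection.* Within each exposure group, transform $Z_Y$ increasingly to a standard normal variable $Z'$. Given $Z'$, generate $Z_S$ and any determinants of selection from the extremal normal model with correlation $\rho_{s,a}$. Set $S=1\{\Phi(Z_S)\le\sigma_1\}$ among the exposed and $S=1\{\Phi(-Z_S)\le\sigma_0\}$ among the unexposed. The true risks among the selected are then $\theta_1^-$ and $\theta_0^+$.

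*Misclassification.* Among the exposed, use no false negatives and false-positive probability $\min(\beta_1,q_1)$. Among the unexposed, use no false positives and false-negative probability $\min(\alpha_0,1-q_0)$. The recorded risks are $q_1$ and $q_0$.

All the assumptions hold in this distribution. Reversing the roles of the two exposure groups attains $p_1^+$ and $p_0^-$. Finally, shrinking all parameters continuously to zero moves either extreme to the crude contrast, so every intermediate value is attained. ∎

## 6 The multi-bias E-value

For sequential adjustment, $B(r,x,x)=x^2+r(1-x^2)$. Starting from $r=0$, the bound after $k$ steps is $1-(1-x^2)^k$.

For a network with no links among the $U_j$, all three $\kappa$ terms equal $kx^2$. With all links present, they equal $kx^2/\{1-(k-1)x\}$. By Result 3, the table first becomes compatible with no effect when this common value reaches $|\rho_{\rm obs}|/(1+|\rho_{\rm obs}|)$. That value is below $1/2$, so $I-R$ is positive definite throughout the relevant range. Solving for $x$ gives Table 1.
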